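\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\Bb}{\overline{\mathcal B}}
\newcommand{\D}{\mathcal D}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\gr}{\operatorname{Gr}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\pH}{{}^{p}\mathcal H}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

\title[Betti Numbers of Moduli of Vector Bundles]
{On the Betti Numbers of Moduli of Vector Bundles of Arbitrary Rank and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

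\begin{abstract}
Let $M$ be the moduli space of semistable bundles of rank $r$ and degree $d$
on a complex curve of genus $g$, with $r$ and $d$ arbitrary. We determine the
Betti numbers of the stable locus, and those of the singular variety $M$, up to
a relative error $O(g^{-c})$, uniformly in all but $O(\log g)$ cohomological
degrees. The answer is a finite sum of products of Tutte polynomials and
intersection Poincar\'e polynomials. The graded pieces of the mixed Hodge
structures are determined to the same accuracy.
\end{abstract}

\maketitle

\section{Introduction}

Varieties and stacks are defined over $\C$, and cohomology has rational
coefficients. The coefficient of $t^j$ in a power series $f$ is written
$[t^j]f$, and $f\preceq f'$ means that $f'-f$ has non-negative coefficients.
The letters $c$ and $C$ denote positive constants that may change from line to
line. They depend only on the rank $r$ fixed below, as do the constants implied
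by $O$ and $\asymp$.

Let $X$ be a connected smooth projective curve of genus $g\ge2$. Given $r>0$
and $d$, put $h=\gcd(r,d)$ and $r_0=r/h$. For a positive multiple $s\le r$ of
$r_0$, let $M_s$ be the moduli space of semistable bundles of rank $s$ and slope
$d/r$, and let $M_s^\circ$ be its stable locus. Their dimension is
$N_s=s^2(g-1)+1$. We omit the subscript when $s=r$. The groups to be
calculated are
\[
 \HH_0^j=H^j(M),\qquad \HH_1^j=H^j_c(M^\circ).
\]
The second is dual to $H^{2N-j}(M^\circ)$.

For $h=1$ their dimensions were found in \cite{HN}, \cite{DR} and \cite{AB},
and put in closed form in \cite{Za}. For $h>1$ much less is known. Dhillon
\cite{Dh} calculated $H^i(M^\circ)$ for $i<2(r-1)(g-1)$, where it is governed
by the cohomology of the stack of all bundles. The virtual Poincar\'e polynomial
of $M^\circ$ is given in \cite{Mo}, but the cohomology is not pure, so this does
not give the Betti numbers. The singular space of rank two and trivial
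determinant is treated in \cite{CLM}. What is known in general is the
intersection cohomology
\[
 V_s=IH^*(M_s),\qquad I_s(t)=\sum_j t^j\dim V_s^j .
\]
It was calculated by Kirwan \cite{Kir} in rank two and by Mozgovoy and Reineke
\cite{MR} in all ranks.

In this article we find the ordinary Betti numbers for all $r$ and $d$,
asymptotically in the genus. A \emph{type} of $s$ is a sequence
$\bs=(s_1,\dots,s_\ell)$ of positive multiples of $r_0$ with sum $s$. The letter
$\ell$ always denotes its length. Let $\Gamma_\bs$ be the graph on
$\{1,\dots,\ell\}$ with $(g-1)s_is_j$ edges between distinct vertices $i$ and
$j$, and let $T_\bs(x,q)$ be its Tutte polynomial. For $x\in\{0,1\}$ put
\begin{equation}\label{E:P}
 P_x(t)=\sum_{\br}\frac{t^{\ell-1}}{\ell!}\,
 T_\br(x,t^2)\,I_{r_1}(t)\cdots I_{r_\ell}(t),
\end{equation}
summed over the types of $r$. The main result, Theorem \ref{T:main}, is that
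\[
 \dim\HH_x^j=\bigl(1+O(g^{-c})\bigr)\,[t^j]P_x(t)
 \qquad\text{uniformly for } C\log g\le j\le 2N .
\]
For instance, when $(r,d)=(2,0)$ we have
$P_x=I_2+\frac t2(x+t^2+\dots+t^{2g-4})(1+t)^{4g}$.

There are two consequences. The formula of \cite{Dh} stays correct, with
exponentially small relative error, for $i\le(1-\epsilon)N$. On the other hand,
for $h>1$ a definite proportion of $H^*(M^\circ)$ is not generated by the
Atiyah--Bott classes. We calculate the proportion that is generated by them. In
degree zero it tends to $1/3$ for $r=2$ and to $1/9$ for $r=3$.

We do not obtain an exact formula in a fixed genus. There we have only the upper
and lower bounds of Theorem \ref{T:bounds}. Some restriction on $j$ is also
necessary, since $\HH^0_1=0$ when $h>1$.

The method is as follows. In \S3 we resolve $M$ by smooth stacks of bundles with
chains of direct sum decompositions. The decomposition theorem relates the
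resulting complex to a complex attached to $\Gamma_\br$, which is studied in \S2.
This gives a spectral sequence whose first page accounts for (\ref{E:P}). It
does not degenerate, but products of classes with compact support in the stable
loci survive. In \S4 we show that almost all of $V_s$ has compact support in
$M_s^\circ$, by comparing representations of the Hodge group of a very general
curve. The estimates are assembled in \S5.

Several ingredients come from elsewhere. Posets of direct sum decompositions are
used in topology, see \cite{Ar} and \cite{Law}. Multiplicities in the
decomposition theorem are read off from costalks as in \cite{dCM}. The complex
of \S2 is a relative of the Koszul complexes of \cite{DFR} and of the zonotopal
algebras that appear in Donaldson--Thomas theory in \cite{RRT}.

\section{The Cohomology of a Complex Attached to a Graph}

Let $\Pi_\ell$ be the set of partitions of $\{1,\dots,\ell\}$. Write $\pi<\pi'$
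if $\pi'$ is strictly finer than $\pi$, so that the least element $\hat0$ has one
block. Let $R_\pi\subseteq\Q[u_1,\dots,u_\ell]$ be the subalgebra generated by
the $u_i-u_j$ with $i$ and $j$ in the same block of $\pi$, and put
$R=R_{\hat0}$.

Let $\Gamma$ be a graph on $\{1,\dots,\ell\}$, with multiple edges allowed but no
loops. Let $e_\pi$ be the product of the forms $u_i-u_j$ over the edges that lie
inside a block of $\pi$. It is defined up to sign. Set
\[
 C_0^k(\Gamma)=\bigoplus_{\pi_0<\dots<\pi_k}e_{\pi_k}R_{\pi_0}.
\]
This is a subcomplex of the simplicial cochain complex of $\Pi_\ell$ with
coefficients in $R$. Filtering by $\pi_0$ gives graded pieces $C[\pi]$, made of
the chains that begin at $\pi$. The piece $C_1(\Gamma)=C[\hat0]$ is a
subcomplex. Hilbert series are taken in a variable $q$, with $\deg u_i=1$.

Put $\tau(\Gamma)=T_\Gamma(1,q)$ if $\Gamma$ is connected and $\tau(\Gamma)=0$
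otherwise.

\begin{lemma}\label{L:piece}
The cohomology of $C[\pi]$ is concentrated in degree $\ell-|\pi|$, and its
Hilbert series is $\prod_{B\in\pi}\tau(\Gamma|_B)$.
\end{lemma}

\begin{proof}
Edges between different blocks of $\pi$ play no role, so remove them. If no edge
is left, $C[\pi]$ is the tensor product of $R_\pi$ with the augmented cochain
complex of the poset $\{\pi'>\pi\}$. This poset has a greatest element unless
$\pi$ is the partition into points, and in that case $C[\pi]=\Q$.

Otherwise choose an edge, joining $i$ and $j$ say, and let $n$ be the number of
other edges joining them. Obtain $\Gamma'$ by deleting this edge, and $\Gamma''$
by contracting it and discarding the $n$ loops. There is an exact sequence
\begin{equation}\label{E:dc}
 0\to C_0(\Gamma)\to C_0(\Gamma')\to C_0(\Gamma'')\to0 .
\end{equation}
The last map keeps the chains in which $i$ and $j$ are never separated, divides
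by $(u_i-u_j)^n$ and sets $u_i=u_j$. It lowers polynomial degree by $n$. The same
sequence exists for $C[\pi]$. By induction its second and third terms have
cohomology only in degrees $\ell-|\pi|$ and $\ell-|\pi|-1$. The lemma follows
from the long exact sequence and the identity
$\tau(\Gamma)=\tau(\Gamma')+q^n\tau(\Gamma'')$, applied to the block containing
$i$ and $j$.
\end{proof}

\begin{proposition}\label{P:graph}
(i) If $\Gamma$ has no edges, the cohomology of $C_0(\Gamma)$ consists of the
constants in degree zero, and $C_1(\Gamma)$ is acyclic for $\ell\ge2$.

\noindent
(ii) If $\Gamma$ is connected, the only cohomology group of $C_x(\Gamma)$ is
\[
 Z_x(\Gamma)=H^{\ell-1}(C_x(\Gamma)),
\]
and its Hilbert series is $T_\Gamma(x,q)$.
\end{proposition}

\begin{proof}
Part (i) and the case $x=1$ of (ii) follow from the lemma. Let $x=0$. If some edge
is not a bridge, apply (\ref{E:dc}) to it and use induction. It remains to show
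that $C_0(\Gamma)$ is acyclic when $\Gamma$ is a tree and $\ell\ge2$. By the lemma
its cohomology lies in polynomial degree zero. In that degree it is the cochain
complex of the pair $(\Pi_\ell,\Pi')$, where $\Pi'$ consists of the partitions
with an edge inside some block. Both posets have least element $\hat0$.
\end{proof}

The number of edges of $\Gamma_\bs$ is $a(\bs)=(g-1)\sum_{i<j}s_is_j$. Note that
\begin{equation}\label{E:dim}
 N_s=N_{s_1}+\dots+N_{s_\ell}+2a(\bs)-\ell+1 .
\end{equation}

\begin{lemma}\label{L:tutte}
Let $\ell\ge2$, $a=a(\bs)$ and $T(q)=T_\bs(x,q)$ with $x\in\{0,1\}$.

\noindent
(i) $q^{a-\ell+1}T(1/q)$ is a polynomial, and it is $\preceq C(1-q)^{1-\ell}$. In
particular the coefficients of $T$ are at most $Cg^{\ell-2}$.

\noindent
(ii) For large $g$ we have $[q^m]T\ge1$ if $\ell-1\le m\le a-\ell+1$, and
$[q^m]T\ge cg^{\ell-2}$ if $g/10\le m\le a-g/10$.

\noindent
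(iii) $T(1)=g^{\ell-1}s^{\ell-2}s_1\cdots s_\ell+O(g^{\ell-2})$.
\end{lemma}

\begin{proof}
(i) The Euler characteristic of $C_1$ expresses $(1-q)^{\ell-1}T_\bs(1,q)$ as a
sum of boundedly many terms $\pm q^n$ with $0\le n\le a$. Also
$0\preceq T_\bs(0,q)\preceq T_\bs(1,q)$.

(ii) Put $A_i=(g-1)s_i(s_1+\dots+s_{i-1})$, so that $\sum A_i=a$. For $\ell=2$ we
have $T=x+q+\dots+q^{a-1}$. For $\ell\ge3$, deletion and contraction of the edges
between $1$ and $2$ gives
$T\succeq(1+q+\dots+q^{A_2-1})\,T_{(s_1+s_2,s_3,\dots,s_\ell)}(x,q)$. Hence
$T\succeq\prod_{i=2}^\ell(q+\dots+q^{A_i-1})$, and both bounds hold for this
product.

(iii) The number $T_\bs(1,1)$ counts spanning trees, so it equals
$(g-1)^{\ell-1}s^{\ell-2}\prod s_i$ by Cayley's formula. By Lemma \ref{L:piece}
the pieces $C[\pi]$ with $\pi\ne\hat0$ have cohomology of dimension
$O(g^{\ell-2})$.
\end{proof}

\section{Hodge Theory for the Stacks of Decompositions}

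In this section $g\ge2$ is arbitrary, and everything applies with any $s$ in
place of $r$. We use mixed Hodge modules, for which see \cite{Tu} in the case of
stacks, and the following theorem of Kinjo \cite[Theorem 1.1 and \S5.1]{Kin}.

\begin{theorem}\label{T:kinjo}
Let $f:\mathcal Y\to Y$ be the good moduli space of a smooth finite type stack
with affine diagonal. Then $Rf_*\Q$ is pure, and is the direct sum of its shifted
perverse cohomology objects.
\end{theorem}

Let $\B_s$ be the stack of semistable bundles with moduli space $M_s$. Let $\Bb_s$
be its rigidification, in which isomorphisms are taken modulo scalars. Fix a
point $p\in X$. The class $u=c_1(\E_p)/s$ restricts to the generator on each
fibre $B\gm$ of $\B_s\to\Bb_s$, so the Leray--Hirsch theorem applies to this map.
For each type $\br$ of $r$, direct sum gives a finite morphism
\[
 \sigma_\br:M_{r_1}\times\dots\times M_{r_\ell}\to M .
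\]

A \emph{decomposition} $\alpha$ of a semistable bundle $\E$ is an unordered set of
non-zero subbundles with direct sum $\E$. They are semistable of the same slope.
Let $T_\alpha$ be the torus acting by scalars on the summands, and write
$\alpha<\alpha'$ if $\alpha'$ is strictly finer. Let $\D_k$ be the stack of
objects
\[
 (\E;\ \alpha_0<\dots<\alpha_k),\qquad \E\in\B_r,
\]
with isomorphisms taken modulo $T_{\alpha_0}$. Omitting a term of the chain defines
face maps over $M$. We write $K_0^k$ for the direct image of $\Q$ under
$\D_k\to M$, and $K_1^k$ for the summand coming from the open and closed substack
where $\alpha_0=\{\E\}$. Alternating sums of face maps give complexes
\[
 K_x^0\to K_x^1\to\dots\to K_x^{h-1}
\]
of objects of the derived category. Put $A_x^{k,w}=H^w(M,K_x^k)$.

The part of $\D_k$ where $\alpha_k$ has $\ell$ summands is the quotient by
$\Sy_\ell$ of a finite disjoint union of stacks $\B_{r_1}\times\dots\times
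\B_{r_\ell}$, each rigidified by a subtorus of $\gm^\ell$. By Theorem
\ref{T:kinjo}, Leray--Hirsch and the finiteness of $\sigma_\br$, each $K_x^k$ is
a pure direct sum of shifted intersection complexes. As $M$ is projective,
$A_x^{k,w}$ is a polarizable Hodge structure of weight $w$.

We need a local description. Let $\E=\bigoplus S_i^{\oplus m_i}$, with the $S_i$
stable and pairwise non-isomorphic. Put $G=\operatorname{Aut}\E=\prod
\mathrm{GL}_{m_i}$ and write
\[
 \ext^1(\E,\E)=\ext^1(\E,\E)^G\oplus L
\]
as a representation of $G$. By Luna's slice theorem (see \cite{Las}), over an
analytic neighbourhood of $[\E]$ the map $\B_r\to M$ is isomorphic to
$[\ext^1(\E,\E)/G]\to\ext^1(\E,\E)/\!/G$. After shrinking, this identifies the
fibre at $p$ of the universal bundle with the constant $G$-bundle $\E_p$. A
decomposition with numbered summands is a homomorphism from $\gm^\ell$ to the
automorphism group whose weights on this fibre are exactly the coordinate
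characters. So the decompositions at a point $v$ of the slice are the
decompositions $\alpha$ of $\E$ for which $T_\alpha$ fixes $v$. Hence, near $[\E]$,
\begin{equation}\label{E:local}
 \D_k\cong\ext^1(\E,\E)^G\times
 \coprod_{\alpha_\bullet}
 \bigl[\,L^{T_{\alpha_k}}\big/(G_{\alpha_\bullet}/T_{\alpha_0})\,\bigr].
\end{equation}
Here $\alpha_\bullet$ runs over the $G$-orbits of chains of decompositions of $\E$,
and $G_{\alpha_\bullet}$ is the stabilizer. In particular $K_x^k$ is constructible
for the stratification of $M$ by the ranks and multiplicities of the $S_i$.

\begin{lemma}\label{L:stalk}
The cohomology groups of the stalks of $K_x^\bullet$ at $[\E]$ form the complex of
$\prod\Sy_{m_i}$-invariants in $C_x(\Gamma)$, where $\Gamma$ has $m=\sum m_i$
vertices and no edges. Each $u_i$ has cohomological degree two.
\end{lemma}

\begin{proof}
By (\ref{E:local}) and scaling, the stalk of $K_0^k$ has cohomology
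$\bigoplus H^*(B(G_{\alpha_\bullet}/T_{\alpha_0}))$. Fix a decomposition $\omega$
of $\E$ into $m$ stable bundles. Then $T_\omega$ is a maximal torus of $G$, with
Weyl group $\prod\Sy_{m_i}$. Every chain is conjugate to a chain of coarsenings of
$\omega$, that is, to a chain $\pi_\bullet$ in $\Pi_m$, which is unique up to the
Weyl group. Restriction to the maximal torus identifies the corresponding summand
with the invariants of the stabilizer of $\pi_\bullet$ in
$H^*(B(T_\omega/T_{\pi_0}))=R_{\pi_0}$. This is compatible with the face maps.
\end{proof}

\begin{proposition}\label{P:weight}
There are isomorphisms of Hodge structures
\[
 \gr^W_w\HH_x^{w+k}\cong H^k(A_x^{\bullet,w}).
\]
\end{proposition}

\begin{proof}
Present $\B_r$ by the usual open subset of a Quot scheme. Then $\D_k$ is presented
by the smooth groupoid whose objects are points of this scheme together with a
chain, and whose arrows are isomorphisms modulo $T_{\alpha_0}$. If repetitions
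are allowed in the chains, these groupoids form a strict simplicial object
$\D_\bullet$. Its nerve is a bisimplicial algebraic space over $M$. The chains with
$\alpha_0\ne\{\E\}$ form a simplicial subobject $\D'_\bullet$ lying over
$M\setminus M^\circ$.

By Lemma \ref{L:stalk} and Proposition \ref{P:graph}(i), the direct image of $\Q$
from $\D_\bullet$ is $\Q_M$, and the direct image from the pair
$(\D_\bullet,\D'_\bullet)$ is the extension by zero of $\Q_{M^\circ}$. We get a
spectral sequence of mixed Hodge structures $A_x^{k,w}\Rightarrow\HH_x^{w+k}$, see
\cite[\S8.3]{De} and \cite[\S2]{Dh}. Since $A_x^{k,w}$ is pure of weight $w$, all
differentials after the first vanish.
\end{proof}

Let $IC_s$ be the intersection complex of $M_s$, normalized to restrict to $\Q$ in
degree zero on $M_s^\circ$. Put
$\mathcal I_\br=\sigma_{\br*}(IC_{r_1}\boxtimes\dots\boxtimes IC_{r_\ell})$.
From now on a polynomial of degree $n$ in the $u_i$ is given cohomological degree
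$2n$ and Hodge type $(n,n)$. In an expression $(\bigoplus_\br\cdots)^{\Sy_\ell}$
the sum is over the types of length $\ell$, and $\Sy_\ell$ permutes the factors,
the variables and the vertices.

\begin{proposition}\label{P:perverse}
There is an isomorphism of complexes
\[
 \bigoplus_i\pH^i(K_x^\bullet)[-i]\cong
 \bigoplus_\ell\Bigl(\bigoplus_\br\mathcal I_\br\otimes
 C_x^\bullet(\Gamma_\br)\Bigr)^{\Sy_\ell}.
\]
\end{proposition}

\begin{proof}
For a stratum $i:Y\to M$, let $\Phi_Y(K)$ be the image of
$\mathcal H^*(i^!K)\to\mathcal H^*(i^*K)$. By the support and cosupport conditions,
$\Phi_Y$ kills the intersection complex of a local system on any other stratum,
and it recovers a local system on $Y$ from its intersection complex. So the part
of the left side with strict support $\overline Y$, differentials included, is the
intersection complex of $\Phi_Y(K_x^\bullet)$. We calculate this at $[\E]\in Y$.
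For a component of (\ref{E:local}), it consists of the classes that vanish off the
preimage of the vertex of the cone $L/\!/G$.

Suppose that some $m_i\ge2$. Choose $0\ne\xi\in\ext^1(S_i,S_i)$. The vector
$\xi\otimes\operatorname{diag}(1,-1,0,\dots,0)\in L$ is fixed by $T_\omega$ and does
not lie over the vertex. A class that vanishes on its orbit restricts to zero on
the maximal torus, so it is zero. Thus $\Phi_Y(K_x^\bullet)=0$.

Now let $\E=S_1\oplus\dots\oplus S_\ell$ be without multiplicities, of type $\br$.
Then $G=\gm^\ell$ and $L=\bigoplus_{i\ne j}L_{ij}$, where
$L_{ij}=\ext^1(S_i,S_j)$ has weight $u_j-u_i$ and dimension $a_{ij}=(g-1)r_ir_j$.
Fix a chain $\pi_\bullet$. The space $L^{T_{\pi_k}}$ is the sum of the $L_{ij}$ with
$i$ and $j$ in one block of $\pi_k$, and its equivariant cohomology is $R_{\pi_0}$.

We claim that the classes in question form the ideal $e_{\pi_k}R_{\pi_0}$. The sum
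of those $L_{ij}$ with $i<j$ lies over the vertex and has class $\pm e_{\pi_k}$.
This gives one inclusion. Conversely, let $i\neq j$ lie in one block. The set
$(L_{ij}\setminus0)\times(L_{ji}\setminus0)$ has no point over the vertex. By two
Gysin sequences, the kernel of restriction to it is generated by
$(u_i-u_j)^{a_{ij}}$. These polynomials are coprime for different pairs $\{i,j\}$,
and the claim follows.

So $\Phi_Y(K_x^\bullet)$ has stalk $C_x^\bullet(\Gamma_\br)$. The identification is
given by restriction to the automorphism torus. It therefore makes $\Phi_Y$ a
constant variation of Tate type on the cover of $Y$ where the summands are
numbered, and the deck transformations act by permutation. This cover is open and
dense in $\prod M_{r_i}$, and $\sigma_\br$ is finite, which gives the formula.
\end{proof}

Taking $x=1$ and $k=0$ we recover the theorem of \cite{MR}, in the form
\begin{equation}\label{E:MR}
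 H^*(\Bb_s)\cong\bigoplus_\ell\Bigl(\bigoplus_\bs
 V_{s_1}\otimes\dots\otimes V_{s_\ell}\otimes e_{\hat0}R\Bigr)^{\Sy_\ell},
 \qquad \deg e_{\hat0}=a(\bs).
\end{equation}

Let $U_s\subseteq V_s$ be the image of $H^*_c(M_s^\circ)$. Define
\[
 E_x^{\ell-1}=\Bigl(\bigoplus_\br V_{r_1}\otimes\dots\otimes V_{r_\ell}
 \otimes Z_x(\Gamma_\br)\Bigr)^{\Sy_\ell},
\]
and let $E_x^{k,w}$ be the part of $E_x^k$ of degree $w$. Thus $E_x^0=V_r$, and
$E_x^k=0$ unless $0\le k<h$. Replacing each $V_{r_i}$ by $U_{r_i}$ gives a subspace
of $E_x^{k,w}$, whose codimension we call $\Delta_x^{k,w}$.

\begin{theorem}\label{T:bounds}
(i) The Hodge structure $\gr^W_w\HH_x^{w+k}$ is isomorphic to a substructure of
$E_x^{k,w}$ of codimension at most
\[
 \min\bigl(\Delta_x^{k,w}+\Delta_x^{k-1,w},\ \
 \dim E_x^{k+1,w}+\dim E_x^{k-1,w}\bigr).
\]

\noindent
(ii) The Hodge structure $V_r^w/U_r^w$ is isomorphic to a substructure of
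$E_1^{1,w}$.
\end{theorem}

\begin{proof}
Give $A_x^{\bullet,w}$ the perverse filtration, which is finite. The associated
graded complex is obtained by applying $H^w(M,-)$ to Proposition
\ref{P:perverse}. By Propositions \ref{P:graph}(ii) and \ref{P:weight} we get a
spectral sequence of polarizable Hodge structures that starts from
$E_x^{\bullet,w}$ and ends at $\gr^W_w\HH_x^{w+\bullet}$. Polarizable Hodge
structures are semisimple. This gives the embedding and the second bound in (i).
For the first bound it suffices to show that the subspace defined by the $U_{r_i}$
consists of permanent cycles. The differentials leaving $E_x^{k,w}$ then have total
rank at most $\Delta_x^{k,w}$.

Choose a split inclusion of $IC_s$ in the direct image of $\Q$ from $\Bb_s$ that is
the identity over $M_s^\circ$. A morphism out of an extension by zero is determined
by its restriction to the open set. So the resulting injection
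$V_s\to H^*(\Bb_s)$ identifies $U_s$ with the classes pulled back from
$H^*(M_s,M_s\setminus M_s^\circ)$. Such a class vanishes on any family of
decomposable bundles.

Let $\mathcal T\subseteq\D_{\ell-1}$ be the open and closed substack where
$\alpha_{\ell-1}$ has exactly $\ell$ summands, so that $\alpha_0=\{\E\}$. After the
summands are numbered, its components are indexed by a type $\br$ and a maximal
chain in $\Pi_\ell$. Also $C_x^{\ell-1}(\Gamma_\br)$ is a sum of copies of $R$, one
for each maximal chain. Pulling back from $\prod\Bb_{r_i}$ and multiplying by
polynomials in the classes $u_i-u_j$, we get a morphism
\[
 \iota:\Bigl(\bigoplus_\br\mathcal I_\br\otimes
 C_x^{\ell-1}(\Gamma_\br)\Bigr)^{\Sy_\ell}\to K_x^{\ell-1}
\]
that factors through the summand belonging to $\mathcal T$. At a bundle of type
$\br$ without multiplicities, it is the identity of $C_x^{\ell-1}(\Gamma_\br)$. So on
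perverse cohomology it is the inclusion of the corresponding summand in Proposition
\ref{P:perverse}.

Take homogeneous elements $v_i\in U_{r_i}$ and $f\in C_x^{\ell-1}(\Gamma_\br)$. Let
$z\in A_x^{\ell-1,w}$ be the image under $\iota$ of the symmetrization of
$v_1\otimes\dots\otimes v_\ell\otimes f$. This symmetrization comes from a single
shifted perverse sheaf, so by the last paragraph it is the leading term of $z$ in
the perverse filtration. We claim that $z$ is a cocycle. For a chain in $\D_\ell$,
the only face that can lie in $\mathcal T$ is the one that omits $\alpha_\ell$. On
each component where this happens, after numbering, a fixed summand of
$\alpha_{\ell-1}$ is decomposed further by $\alpha_\ell$. The corresponding $v_i$
pulls back to zero, which proves the claim. Every element of $Z_x(\Gamma_\br)$ is
represented by some $f$, so (i) is proved.

The group $H^0(A_1^{\bullet,w})$ is the image of the edge map
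$H_c^w(M^\circ)\to H^w(\Bb_r)$, which is $U_r^w$. So the permanent cycles in
$E_1^{0,w}=V_r^w$ are exactly $U_r^w$, and (ii) follows.
\end{proof}

\section{The Intersection Cohomology in Large Genus}

From now on $g$ is large in terms of $r$. Put
\[
 F_s=\prod_{i=1}^s(1+t^{2i-1})^{2g},\qquad
 B_s=\frac{F_s}{\prod_{i=2}^s(1-t^{2i-2})(1-t^{2i})},\qquad
 G_s=\frac{F_s}{(1-t)^{2s-2}}.
\]
We have $cG_s\preceq B_s\preceq G_s$. For the first inequality, note that
$F_s/(1+t)\succeq0$ implies $F_s/(1-t)\preceq2F_s/(1-t^2)$, and that
$(1-t)^{-2}\preceq n(1-t)^{-1}(1-t^n)^{-1}$.

We recall two results. By \cite{AB} (see \cite{EK} for the Hodge types),
$H^*(\Bb_s)$ is a quotient of a free graded commutative algebra with Poincar\'e
series $B_s$. The generators are a Tate twist of $H^1(X)$ in each of the degrees
$1,3,\dots,2s-1$, and $2s-2$ Tate classes of even degree. By \cite{Za}, the
Poincar\'e series of $\Bb_s$ is
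\begin{equation}\label{E:zagier}
 \sum_\bs\frac{(-1)^{\ell-1}\,t^{2a(\bs)+2b(\bs)}\,B_{s_1}\cdots B_{s_\ell}}
 {\prod_{i<\ell}(1-t^2)(1-t^{2(s_i+s_{i+1})})}.
\end{equation}
Here $\bs$ runs over all \emph{compositions} of $s$, that is, all sequences of
positive integers with sum $s$. The exponent
\[
 b(\bs)=\sum_{i<\ell}(s_i+s_{i+1})\bigl\langle(s_1+\dots+s_i)d/r\bigr\rangle,
 \qquad \langle y\rangle=1+\lfloor y\rfloor-y,
\]
is a non-negative integer independent of $g$. Formulas (\ref{E:MR}) and
(\ref{E:zagier}) determine $I_s$. With $F_\bs=\prod F_{s_i}$, they also give
\begin{equation}\label{E:Q}
 0\preceq B_s-I_s\preceq CQ_s,\qquad
 Q_s=\sum_{\bs}\frac{t^{2a(\bs)}F_\bs}{(1-t)^{2s-2}},
\end{equation}
where the sum is over the compositions of length at least two.

\begin{lemma}\label{L:tail}
For integers $y\ge\sqrt g$ and $0\le b\le r$ we have
\[
 [t^{N_s-y+b}]Q_s\le Ce^{-cy^2/g}\,[t^{N_s-y}]G_s .
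\]
\end{lemma}

\begin{proof}
We may assume $s\ge2$. Let $\xi_1,\dots,\xi_s$ be independent random variables, each
a sum of $2g$ independent fair choices of $\pm\frac12$. Put $S=\sum(2i-1)\xi_i$. For
a composition $\bs$ of length at least two, write
$F_\bs=\prod_{i=1}^s(1+t^{n_i})^{2g}$ with $n_1\le\dots\le n_s$, and put
$S'=\sum n_i\xi_i$. Since $2a(\bs)+g\sum s_i^2\ge N_s$, we have
\begin{align*}
 [t^{N_s-y}]\,F_s/(1-t)&=4^{sg}\,\PP(S\ge y+s^2-1),\\
 [t^{N_s-y+b}]\,t^{2a(\bs)}F_\bs/(1-t)&\le4^{sg}\,\PP(S'\ge y-b).
\end{align*}
Multiplication by $(1-t)^{3-2s}$ only adds terms with larger $y$. So it suffices
to compare these two probabilities.

Let $S^*$ be the maximum of $S$ over all signed permutations of the $\xi_i$. We have
$n_i\le2i-1$ and $n_s\le2s-3$. By the rearrangement inequality,
\[
 S'\le S^*-2\max|\xi_i|\le(1-2/s^2)S^* .
\]
Hence $\PP(S'\ge y-b)\le2^ss!\,\PP(S\ge(1+s^{-2})y)$. Now $S$ is the endpoint of a
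walk with $2gs$ independent symmetric steps of size at most $s$. Stop the walk when
it first reaches or passes $y+s^2-1$. By L\'evy's inequality this happens with
probability at most $2\PP(S\ge y+s^2-1)$. By Hoeffding's inequality, the remaining
steps carry it to $(1+s^{-2})y$ with probability at most $e^{-cy^2/g}$.
\end{proof}

\begin{proposition}\label{P:IH}
(i) For $0\le n\le N_s$ we have $[t^n]I_s\asymp[t^n]G_s$.

\noindent
(ii) We have
\[
 c\,e^{-Cy^2/g}\ \le\ \frac{\dim V_s^{N_s+y}}{g^{s-3/2}\,4^{sg}}\ \le\ C\,e^{-cy^2/g},
\]
the upper bound for all $y$ and the lower bound for $|y|\le g/2$. In particular
$\dim V_s\asymp g^{s-1}4^{sg}$.
\end{proposition}

\begin{proof}
We first check the bounds of (ii) for $[t^{N_s-y}]G_s$ with $y\ge0$. For $s=1$ this
is Stirling's formula. For $s\ge2$ we have
\[
 [t^{N_s-y}]G_s\asymp4^{sg}\sum_{m\ge0}(m+1)^{2s-4}\,\PP(S\ge y+m+s^2-1).
\]
The bounds follow because $\PP(S\ge z)\le e^{-cz^2/g}$ for $z\geq0$, while
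$\PP(S\ge z)\ge\frac12\PP(\xi_1\ge z)\ge ce^{-Cz^2/g}$ for $0\le z\le2g/3$.

By (\ref{E:Q}) and Lemma \ref{L:tail} there is a constant $K$ such that (i) holds
for $n\le N_s-K\sqrt g$. For the remaining $n$ we have
$[t^n]G_s\asymp g^{s-3/2}4^{sg}$, and $[t^n]I_s\ge[t^{n-2}]I_s$ by the hard
Lefschetz theorem. This proves (i). Part (ii) follows by Poincar\'e duality.
\end{proof}

The next estimate makes the differentials of \S3 small. A count of dimensions is
not enough near the degrees in which $V_r^w$ and $E_1^{1,w}$ have comparable size.
We use instead that they have few constituents in common.

\begin{proposition}\label{P:compact}
For all $w$ we have
\[
 \dim V_s^w/U_s^w\le Cg^{s-2}\,4^{sg}\,e^{-c(w-N_s)^2/g}.
\]
In particular $\dim V_s/U_s\le Cg^{-1/2}\dim V_s$.
\end{proposition}

\begin{proof}
We may assume $s>r_0$. By \cite{NS} the homeomorphism type of the pair
$(M_s,M_s^\circ)$, and hence the left side, is the same for all curves of genus
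$g$. So we may take $X$ very general. Its Hodge group is then the full symplectic
group \cite[Proposition 7.5]{De2}. Put $H=H^1(X,\C)$. All our Hodge structures
become representations of $\mathrm{Sp}(H)$, and morphisms between them are
equivariant. Write
\[
 \Lambda=\bigl({\textstyle\bigwedge^\bullet}H\bigr)^{\otimes s}
 =\bigoplus_{\nu\in\Z^s}\Lambda_\nu,\qquad
 \Lambda_\nu=\bigotimes_{i=1}^s{\textstyle\bigwedge^{g-\nu_i}}H,
\]
and let $|\nu|$ be the Euclidean norm.

In the free algebra of Atiyah and Bott, $\Lambda_\nu$ has degree
$s^2g-\sum(2i-1)\nu_i$, and $N_s\le s^2g$. Also $V_s^{N_s+y}\cong V_s^{N_s-y}$ by
hard Lefschetz. This has two consequences.

\noindent
(a) Every irreducible constituent of $V_s^w$ occurs in some $\Lambda_\nu$ with
$|\nu|\ge cy$, where $y=|w-N_s|$.

\noindent
(b) The representation $V_s$ embeds in a direct sum that contains each
$\Lambda_\nu$ at most $C(1+|\nu|)^{2s-2}$ times. Indeed this bounds the number of
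monomials of degree at most $\sum(2i-1)\nu_i$ in the even generators.

For $\ell=2$ the space $Z_1(\Gamma_\bs)$ has dimension at most one in each degree.
So by Theorem \ref{T:bounds}(ii), $V_s^w/U_s^w$ embeds in
$\bigoplus_{s_1+s_2=s}V_{s_1}\otimes V_{s_2}$. By (b) for $s_1$ and $s_2$, this
embeds in a sum that contains each $\Lambda_\nu$ at most $C(1+|\nu|)^{2s-4}$ times.
Let $\Lambda'\subseteq\Lambda$ be the sum of the isotypic components belonging to
the constituents of $V_s^w$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:CS}
 \dim V_s^w/U_s^w\le C\sum_\nu(1+|\nu|)^{2s-4}\dim(\Lambda'\cap\Lambda_\nu)
 \le Cg^{s-2}\bigl(4^{sg}\dim\Lambda'\bigr)^{1/2}.
\end{equation}

To bound $\dim\Lambda'$ we use skew Howe duality \cite[\S3.8]{Ho}. It says that
$\mathfrak{sp}_{2s}$ acts on $\Lambda$, commuting with $\mathrm{Sp}(H)$, with weight
spaces $\Lambda_\nu$, and that the two actions have the same isotypic components.
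By (a), each highest weight $\mu$ of $\mathfrak{sp}_{2s}$ in $\Lambda'$ satisfies
$|\mu|\ge cy$. In the irreducible representation with highest weight $\mu$, every
weight has $|\nu|\le|\mu|$. Taking the trace of the Casimir operator shows that the
mean of $|\nu|^2$ over the weights is
$\langle\mu,\mu+2\rho\rangle/(2s+1)\ge|\mu|^2/(2s+1)$. Hence a proportion at least
$1/(4s+2)$ of the weights, counted with multiplicity, satisfy
$|\nu|^2\ge|\mu|^2/(4s+2)$. By Hoeffding's inequality,
\[
 \dim\Lambda'\le C\sum_{|\nu|\ge cy}\dim\Lambda_\nu\le C\,4^{sg}e^{-cy^2/g}.
\]
Substituting in (\ref{E:CS}) gives the first assertion. For the second, sum over $w$
and use Proposition \ref{P:IH}(ii).
\end{proof}

\begin{proposition}\label{P:gamma}
As $g\to\infty$ we have $\dim V_s\sim\gamma_s\,g^{s-1}4^{sg}$, where
\[
 \gamma_s=\frac1{12^{s-1}(s-1)!}\sum_\bs
 \frac{(-1)^{\ell-1}\,(s_1^3+\dots+s_\ell^3)^{s-1}}
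 {\prod_{i<\ell}(s_i+s_{i+1})\,\prod_i s_i!\,(s_i-1)!}\ >0,
\]
summed over the compositions of $s$. In particular $\gamma_1=1$, $\gamma_2=1/4$ and
$\gamma_3=1/8$.
\end{proposition}

\begin{proof}
Put $t=e^{-z/\sqrt g}$ and $f_g(z)=t^{-N_s}I_s(t)/(g^{s-1}4^{sg})$. Fix $z>0$. By
(\ref{E:dim}) and Proposition \ref{P:IH}(ii), a term of length $\ell$ in
(\ref{E:MR}) contributes $O_z(g^{(1-\ell)/2})$ in this normalization. So in the
limit we may replace $I_s$ by (\ref{E:zagier}). Using
$\sum_{i\le n}(2i-1)^2=(4n^3-n)/3$ we find
\[
 f_g(z)\to f(z)=\frac{e^{-sz^2/12}}{(2z)^{2s-2}}\sum_\bs
 \frac{(-1)^{\ell-1}\exp\bigl(z^2\sum s_i^3/3\bigr)}
 {\prod_{i<\ell}(s_i+s_{i+1})\,\prod_i s_i!\,(s_i-1)!}.
\]
By Proposition \ref{P:IH}(ii) the $f_g$ are uniformly Lipschitz on $[0,1]$ and
$f_g(0)\asymp1$. So $f$ has no pole at zero, and $f_g(0)\to f(0)=\gamma_s>0$.
\end{proof}

\section{The Betti Numbers of the Moduli Spaces}

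\begin{theorem}\label{T:main}
There are constants $c,C>0$, depending only on $r$, with the following property.
Let $g\ge C$, $x\in\{0,1\}$ and $C\log g\le j\le2N$.

\noindent
(i) We have $\bigl|\dim\HH_x^j-[t^j]P_x\bigr|\le Cg^{-c}\,[t^j]P_x$.

\noindent
(ii) The Hodge structure $\gr^W\HH_x^j$ is isomorphic to a substructure of
$\bigoplus_kE_x^{k,j-k}$ of codimension at most $Cg^{-c}\dim\HH_x^j$.
\end{theorem}

\begin{proof}
We may assume $h\ge2$, and we drop the index $x$. Put
\[
 p_\br^w=[t^w]\,T_\br(x,t^2)\prod_iI_{r_i}(t),\qquad \Theta=g^{r-2}4^{rg}.
\]
By Theorem \ref{T:bounds} it suffices to show that the three numbers
\[
 b_j=\dim\HH^j,\qquad m_j=\sum_k\dim E^{k,j-k},\qquad
 p_j=[t^j]P_x=\sum_\br\frac{p_\br^{\,j-\ell+1}}{\ell!}
\]
differ by $O(g^{-c}p_j)$.

We begin with some bounds that hold in all degrees. Clearly $\dim E^{\ell-1,w}$ is
at most the sum of the $p_\br^w$ of length $\ell$. By Lemma \ref{L:tutte}(i) and
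Propositions \ref{P:IH} and \ref{P:compact},
\begin{equation}\label{E:crude}
 p_\br^w\le C\Theta,\qquad \Delta^{\ell-1,w}\le Cg^{-1/2}\Theta
 \qquad\text{for }\ell\ge2 .
\end{equation}
Calculate the $\Sy_\ell$-invariants by averaging traces. Only basis tensors with
two equal factors contribute to the trace of a non-trivial permutation. Hence
\begin{equation}\label{E:trace}
 \Bigl|\dim E^{\ell-1,w}-\frac1{\ell!}\sum_\br p_\br^w\Bigr|\le
 \sum_\br\sum_{\substack{i<i'\\ r_i=r_{i'}}}
 [t^w]\,T_\br(x,t^2)\,I_{r_i}(t^2)\prod_{n\ne i,i'}I_{r_n}(t),
\end{equation}
and the right side is at most $g^C4^{(r-1)g}$. Finally, by the second bound of
Theorem \ref{T:bounds}(i), each of $b_j$, $m_j$ and $p_j$ differs from $\dim V_r^j$
by at most
\begin{equation}\label{E:rest}
 C\max\{\,p_\br^w\ :\ \ell\ge2,\ \ j-h<w\le j\,\}.
\end{equation}

Put $y_0=\eta\sqrt{g\log g}$. By Proposition \ref{P:IH}(ii) we can choose $\eta>0$ so
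small that $\dim V_r^j\ge cg^{1/4}\Theta$ whenever $|j-N|\le y_0$. Let
$\br_0=(r_0,\dots,r_0)$ be the type of length $h$. We distinguish four ranges.

\smallskip\noindent
\emph{(1) The range $j\ge N+y_0$.} Write $j=N+y$. For $\ell\ge2$, Poincar\'e
duality, (\ref{E:dim}) and Lemma \ref{L:tutte}(i) give
\[
 p_\br^w\le C\,[t^{2N-w}]\,\frac{t^{2a(\br)}\prod I_{r_i}}{(1-t^2)^{\ell-1}}
 \le C\,[t^{2N-w}]Q_r .
\]
By Lemma \ref{L:tail} and Proposition \ref{P:IH}(i), the quantity (\ref{E:rest}) is
therefore at most $Ce^{-cy^2/g}\dim V_r^j$ for every $y\ge\sqrt g$. For $y\ge y_0$
this is $O(g^{-c}p_j)$.

\smallskip\noindent
\emph{(2) The range $|j-N|\le y_0$.} Here (\ref{E:rest}) is $O(\Theta)$, while
$p_j\ge cg^{1/4}\Theta$.

\smallskip\noindent
\emph{(3) The range $(rr_0+\frac14)g\le j\le N-y_0$.} By Proposition
\ref{P:compact} we have $\Delta^{0,w}\le Cg^{-c}\Theta$ for $w\le j$. Together with
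(\ref{E:crude}), (\ref{E:trace}) and the first bound of Theorem \ref{T:bounds}(i),
this shows that $b_j$, $m_j$ and $p_j$ differ by $O(g^{-c}\Theta)$. It remains to
show that $p_j\ge c\Theta$.

Take $\br=\br_0$ if $j\le N-g/4$, and $\br=(r_0,r-r_0)$ otherwise. Consider the
degrees $n_i\in[N_{r_i}+2,\,N_{r_i}+\sqrt g]$ for which
$m=(j-\ell+1-\sum n_i)/2$ is an integer. By Proposition \ref{P:IH}(ii), the sum of
$\prod\dim V_{r_i}^{n_i}$ over these degrees is at least $cg^{r-\ell}4^{rg}$. By
(\ref{E:dim}) we have $g/10\le m\le a(\br)-g/10$ in the first case and
$1\le m\le a(\br)-1$ in the second. In both cases
$[q^m]T_\br(x,q)\ge cg^{\ell-2}$ by Lemma \ref{L:tutte}(ii). So $p_j\ge c\Theta$.

\smallskip\noindent
\emph{(4) The range $C\log g\le j\le(rr_0+\frac14)g$.} We show that $\br_0$
dominates. Put $F=F_{r_0}^h$ and $\mu(t)=tF'(t)/F(t)$. On $[0,1]$ the function $\mu$
increases from $0$ to $rr_0g$, and $\mu(t)\asymp gt$. Define $t_0\in(0,1]$ and $\Psi$
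by
\[
 \mu(t_0)=\min(j,\,rr_0g),\qquad \Psi=t_0^{-j}F(t_0).
\]
Then $gt_0\asymp j$ and $0\le j-\mu(t_0)\le gt_0/4$.

We first prove that
\begin{equation}\label{E:lower}
 p_{\br_0}^{\,j-h+1}\ge g^{-C}\Psi .
\end{equation}
In each factor $(1+t^n)^{2g}$ of $F$, select the term that is largest at $t=t_0$. It
accounts for at least $1/(2g+1)$ of the factor, and its index is within one of
$2gt_0^n/(1+t_0^n)$. In each of the $h$ copies of $F_{r_0}$, the product of the
selected terms has degree $\mu(t_0)/h+O(1)$. In the factors $(1+t)^{2g}$ the index
is $\asymp j$, so we may lower it by a bounded amount, at the cost of a factor
$g^{-C}$. In this way we obtain degrees $n_1,\dots,n_h\le N_{r_0}$ with
\[
 j-h+1-\sum n_i=2m,\qquad h-1\le m\le\tfrac12\bigl(j-\mu(t_0)\bigr)+O(1),
\]
and with $\prod_i[t^{n_i}]F_{r_0}\ge g^{-C}t_0^{-\sum n_i}F(t_0)$. The last
expression is at least $g^{-C}\Psi$, because either $t_0=1$, or $m=O(1)$ and
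$t_0\ge c/g$. Now (\ref{E:lower}) follows from Proposition \ref{P:IH}(i) and Lemma
\ref{L:tutte}(ii).

Next let $w\le j$ and $0<t\le1$. As $I_s\preceq G_s$ and $\deg I_s=O(g)$, we have
$I_s(t)\le g^CF_s(t)$. For $\br\ne\br_0$, the product $F_\br$ is obtained from $F$ by
increasing some of the exponents $n$ in the factors $(1+t^n)^{2g}$, one of them from
$1$ to at least $3$. Hence
\[
 F_\br(t)\le(1-t+t^2)^{2g}F(t).
\]
Also $F_{r_0}(t^2)\le(1-t/2)^{2g}F_{r_0}(t)^2$. It follows that $p_\br^w$ for
$\br\ne\br_0$, and the right side of (\ref{E:trace}) for $\ell=h$, are at most
\begin{equation}\label{E:upper}
 g^C\,t^{-j}F(t)\,e^{-gt(1-t)} .
\end{equation}
Take $t=t_0e^{-\epsilon}$ for a small constant $\epsilon$. Then
$gt(1-t)\ge\epsilon gt_0/2$. As a function of $\log t$, the logarithm of
$t^{-j}F(t)$ has derivative $\mu(t)-j$, and its second derivative is at most $Cgt_0$
for $t\le t_0$. So
\[
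 t^{-j}F(t)\le\Psi\exp\bigl(\epsilon gt_0/4+C\epsilon^2gt_0\bigr).
\]
For small $\epsilon$ this bounds (\ref{E:upper}) by $g^Ce^{-cj}\Psi$. By
(\ref{E:lower}), (\ref{E:trace}) and the second bound of Theorem
\ref{T:bounds}(i), each of $b_j$, $m_j$ and $p_j$ equals
\[
 \frac1{h!}\,p_{\br_0}^{\,j-h+1}\bigl(1+O(g^Ce^{-cj})\bigr).
\]
The error is $O(1/g)$ once $j$ exceeds a large enough multiple of $\log g$.
\end{proof}

\begin{corollary}
For large $g$ and $0\le i\le N-\sqrt g$ we have
\[
 \dim H^i(M^\circ)=\bigl(1+O(e^{-c(N-i)^2/g})\bigr)\,
 [t^i]\,\frac{\prod_{n=1}^r(1+t^{2n-1})^{2g}}{\prod_{n=2}^r(1-t^{2n-2})(1-t^{2n})}.
\]
\end{corollary}

\begin{proof}
The estimate in range (1) compares $\dim H^i(M^\circ)=\dim\HH_1^{2N-i}$ with
$[t^i]I_r$. Lemma \ref{L:tail} and (\ref{E:Q}) compare this with $[t^i]B_r$.
\end{proof}

\begin{corollary}
For $1\le\ell\le h$ put
\[
 \kappa_\ell=\frac{r^{\ell-2}}{\ell!}\sum_\br\prod_{i=1}^\ell r_i\gamma_{r_i},
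\]
summed over the types of $r$ of length $\ell$, and let
$\kappa=\kappa_1+\dots+\kappa_h$. The following hold as $g\to\infty$.

\noindent
(i) For $x\in\{0,1\}$ we have
$\sum_w\dim\gr^W_w\HH_x^{w+\ell-1}\sim\kappa_\ell\,g^{r-1}4^{rg}$.

\noindent
(ii) The total Betti numbers of $M$ and of $M^\circ$ are both asymptotic to
$\kappa\,g^{r-1}4^{rg}$.

\noindent
(iii) The proportion of $H^*(M^\circ)$ that is generated by the Atiyah--Bott classes
tends to $\kappa_1/\kappa$. This is $1/3$ for $(r,d)=(2,0)$ and $1/9$ for
$(r,d)=(3,0)$.
\end{corollary}

\begin{proof}
By Lemma \ref{L:tutte}(iii), Proposition \ref{P:gamma} and (\ref{E:trace}) we have
$\dim E_x^{\ell-1}\sim\kappa_\ell g^{r-1}4^{rg}$. By Proposition \ref{P:compact} the
sum of all the $\Delta_x^{k,w}$ is $O(g^{r-3/2}4^{rg})$. So (i) and (ii) follow from
Theorem \ref{T:bounds}.

The Atiyah--Bott classes generate the image of $H^*(\Bb_r)$. As $M^\circ$ is open in
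the smooth stack $\Bb_r$, whose cohomology is pure, this image is
$\bigoplus_iW_iH^i(M^\circ)$. It is dual to $\bigoplus_w\gr^W_w\HH_1^w$, which gives
(iii). The numbers $\kappa_\ell$ are $\frac14,\frac12$ for $(2,0)$ and
$\frac18,\frac12,\frac12$ for $(3,0)$.
\end{proof}

\end{document}
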